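\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem \thesubsection}
\newtheorem*{lemma*}{Lemma \thesubsection}
\newtheorem*{prop*}{Proposition \thesubsection}
\newtheorem*{cor*}{Corollary \thesubsection}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition \thesubsection}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark \thesubsection}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Fl}{Fl}

\title[Holonomy of closed locally homogeneous manifolds]{A density theorem for the holonomy\\ of closed locally homogeneous manifolds}
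\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally homogeneous manifolds, Cartan geometries, holonomy, curved orbits, Borel density, Clifford--Klein forms}
\subjclass[2020]{53C30; 53C29; 57S30; 22E40; 53C50}

\begin{document}

\begin{abstract}
Let $X=G/L$ be a homogeneous space of reductive type, with $G$ semisimple and without compact factors. We prove that the holonomy group of a closed manifold locally modelled on $X$ preserves no algebraic hypersurface in the complexification of $X$. Neither completeness nor discreteness is assumed. It follows that the Zariski closure of the holonomy has an open orbit with complement of codimension at least two, that it is transitive whenever it is reductive, and that the holonomy is never virtually solvable. For symmetric spaces of maximal rank, and for elliptic adjoint orbits of absolutely simple groups outside three families, the holonomy is Zariski dense. The main step applies to curved Cartan geometries. It compares the curved orbit decomposition of a closed manifold with an orbit decomposition for the compact real form of $G$.
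\end{abstract}

\maketitle

\section{Introduction}

Compactness of a manifold often forces the holonomy of a geometric structure on it to be algebraically large. There are two classical instances. By the \emph{Borel density theorem} \cite{Borel}, the holonomy group of a closed Riemannian locally symmetric space of non-compact type is Zariski dense. By a theorem of Goldman and Hirsch \cite{GH}, the Zariski closure of the holonomy of a closed affine manifold with parallel volume acts transitively on affine space. The second result does not assume that the manifold is complete, and it is one of the main pieces of evidence for Markus' conjecture that completeness is automatic.

The corresponding question for homogeneous spaces $X=G/L$ of \emph{reductive type} is much less understood. This class contains the pseudo-Riemannian space forms of non-zero curvature, all semisimple symmetric spaces, and the flag domains. The complete closed manifolds modelled on such a space are essentially its compact Clifford--Klein forms. These have been studied intensively since the work of Kulkarni and Kobayashi, see \cite{Kulkarni,Kobayashi,KY,KT}. If $L$ is not compact, it is not known in general whether a closed manifold modelled on $X$ must be complete. This was proved for Lorentzian space forms by Klingler \cite{Klingler}, following Carri\`ere \cite{Carriere}; see also \cite{Tholozan-complete,AH}. Without completeness one does not even know that the holonomy group is discrete.

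Most of what is known about the size of the holonomy concerns the complete case. Benoist \cite{Benoist} showed that it cannot be nilpotent. Boche\'nski and Tralle studied solvable groups in \cite{BT-solvable}, and showed in \cite{BT-standard} that, under simplicity assumptions, standard quotients come from factorisations $G=HL$. For manifolds which may be incomplete there are the cohomological obstructions to existence of Benoist--Labourie \cite{BL} and Morita \cite{Morita}, see also \cite{KO,Tholozan-volume}. The result closest to ours is due to Matveev and Mounoud \cite{MM}. Removing a completeness hypothesis from a result of Zeghib \cite{Zeghib}, they proved that the holonomy of a closed manifold modelled on a non-compact pseudo-sphere preserves no non-degenerate splitting of the ambient vector space.

In this article we prove a density theorem for all models of reductive type and all closed manifolds. Let $G$ be semisimple without compact factors. Then no finite index subgroup of the holonomy group preserves an algebraic hypersurface in the complexification of $X$. Hence the Zariski closure $H$ of the holonomy has an open orbit whose complement has codimension at least two, and if $H$ is reductive then $G=HL$. In particular, the holonomy always contains a non-abelian free group. Zariski density itself fails in well known examples, but we prove it for symmetric spaces of maximal rank. For elliptic adjoint orbits of absolutely simple groups we prove it outside three families, each of which does contain counterexamples. One point is left open: for a general model and non-reductive $H$, we do not decide whether the open orbit is all of $X$.

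Our method starts from the \emph{curved orbit decomposition} of \v Cap, Gover and Hammerl \cite{CGH}. They showed that a holonomy reduction of a Cartan geometry to a subgroup $H\subset G$ decomposes the manifold into pieces which locally look like the $H$--orbits in the model. We show that on a closed manifold there is a second, global, comparison. The invariant functions of the reduction take exactly the same values as those of an action of a compact group on the \emph{compact dual} of $X$. Moreover, suitable geodesics normal to the compact orbits can be followed in the given manifold for all time, even if it is incomplete. Every compact orbit crossed by such a geodesic provides a function with a minimum, and hence a semidefinite Hessian. Together these Hessians force a simple factor of $G$ to be compact. The use of Hessians at extrema is taken from \cite{MM}, where two of them suffice. To obtain enough of them in general we adapt an argument from Wilking's theory of dual foliations \cite{Wilking}.

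The article is organised as follows. The general theory is in Section \ref{sec-main}. After fixing the setting in \ref{setting} and \ref{tractors}, we construct the compact model in \ref{compact} and compare with it in \ref{comparison}. Theorem \ref{liouville} then excludes invariant functions, for curved as well as flat geometries. Functions which are invariant only up to a character are handled by a volume argument in \ref{volume}, and the main result is Theorem \ref{density}. Section \ref{sec-appl} contains the applications to solvable and reductive holonomy, to symmetric spaces and to elliptic orbits.

\section{Holonomy reductions on closed manifolds}\label{sec-main}

\subsection{Geometries of reductive type}\label{setting}
Let $G_\C$ be a connected semisimple complex algebraic group defined over $\R$, and let $G$ be the identity component of its group of real points. \emph{We always assume that $G$ has no compact factors.} Fix a Cartan involution $\theta$, with Cartan decomposition $\g=\fk\oplus\fp$, and extend it holomorphically to $G_\C$. Let $G_u\subset G_\C$ be the compact form with Lie algebra $\g_u=\fk\oplus i\fp$, with Haar probability measure $dg$. On $G_u$, the involution $\theta$ agrees with complex conjugation. Thus a real regular function $f$ on $G_\C$ is real on $G_u$ if $f\circ\theta=f$, and imaginary on $G_u$ if $f\circ\theta=-f$. We write $B$ for the negative of the Killing form of $\g_\C$. It is positive definite on $\g_u$.

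Let $L_\C\subset G_\C$ be a connected $\theta$--stable algebraic subgroup defined over $\R$, and let $L$ be the identity component of its real points. Then $L_\C$ is reductive, with compact form $L_u=L_\C\cap G_u$. We call $X=G/L$ a homogeneous space of \emph{reductive type}. Its complexification $X_\C=G_\C/L_\C$ is an affine variety, and $\R[X]$ denotes its algebra of real regular functions. Connectedness of $L$ is only a convenience, since it can be achieved by passing to a finite cover of the manifolds considered below.

A \emph{Cartan geometry} of type $(G,L)$ is a principal $L$--bundle $\G\to M$ with an $L$--equivariant form $\omega\in\Omega^1(\G,\g)$ which trivialises $T\G$ and reproduces the generators of fundamental vector fields. All manifolds are connected. Let $\fm$ be the $B$--orthogonal complement of $\fl$ in $\g$. Then $TM=\G\times_L\fm$, so $B$ induces a pseudo-Riemannian metric on $M$. The $\fl$--component of $\omega$ induces a metric connection $D$ on $TM$. Its geodesics are the projections of the flow lines of the fields $\omega^{-1}(\xi)$, $\xi\in\fm$. Its torsion is $\kappa(\xi,\eta)_\fm-[\xi,\eta]_\fm$, where $\kappa$ is the curvature function of $\omega$.

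\begin{definition*}
The geometry is \emph{unimodular} if the endomorphism $\eta\mapsto\kappa(\xi,\eta)_\fm$ of $\fm$ is everywhere trace-free for all $\xi\in\fm$.
\end{definition*}

Since $\eta\mapsto[\xi,\eta]_\fm$ is skew, this says that the torsion of $D$ is trace-free. In that case the trace of $D\,df$ is the Laplacian $\Delta f$ of the metric.

The flat geometries are exactly the manifolds \emph{locally modelled on $X$}. Such a manifold has a holonomy homomorphism $\rho:\pi_1(M)\to G$ and a $\rho$--equivariant local diffeomorphism $\dev:\tilde M\to X$. The bundle $\G$ is the quotient of $\{(x,g):\dev(x)=gL\}$ by $\pi_1(M)$. We write $\Gamma$ for the image of $\rho$. It may be conjugated at will by composing $\dev$ with an element of $G$.

\subsection{Parallel tractors and curved orbits}\label{tractors}
Let $E$ be a real rational representation of $G$. A parallel section of the tractor bundle $\G\times_LE$ is an $L$--equivariant map $s:\G\to E$ such that
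\begin{equation}\label{flow}
s\big(\Fl^{\omega^{-1}(\eta)}_t(u)\big)=\exp(-t\eta)\,s(u),\qquad \eta\in\g,
\end{equation}
whenever the flow is defined. This is the identity on which the comparison lemma of \cite[2.6]{CGH} rests. It shows that $s$ has values in a single orbit $Gv$, and that $O:=s(\G)$ is an $L$--invariant \emph{open} subset of $Gv$. The \emph{curved orbits} of the holonomy reduction defined by $s$ are the subsets of $M$ which correspond to the $L$--orbits in $O$.

Let $I=\R[E]^L$ be the algebra of $L$--invariant polynomials. We fix generators $F_1,\dots,F_N$ and put $\pi=(F_1,\dots,F_N):E_\C\to\C^N$. For an $L$--invariant function $F$ on $E$, the function $F\circ s$ descends to a function $F_M$ on $M$, which is constant on curved orbits. In the rest of \ref{tractors}, and in \ref{compact} and \ref{comparison}, $M$ is closed, the geometry is unimodular, and $s$ is fixed.

\begin{lemma*}
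For $F\in I$ we have
$$
\frac1{\vol(M)}\int_MF_M=\int_{G_u}F(gv)\,dg.
$$
\end{lemma*}
\begin{proof}
The polynomial $F^\natural(w)=\int_{G_u}F(gw)\,dg$ is the component of $F$ in $\R[E]^G$, so $F^\natural_M$ is the constant $F^\natural(v)$. The Casimir operator $C$ of $B$ commutes with $L$ and is invertible on the sum of the non-trivial isotypic components of $\R[E]$. Hence $F-F^\natural=CF'$ with $F'\in I$. By \eqref{flow} and unimodularity, $(CF')_M=\Delta F'_M$, and this has integral zero.
\end{proof}

\subsection{The compact model}\label{compact}
Lemma \ref{tractors} is a version of the Hirzebruch proportionality principle for functions, compare \cite{KO}. Since the measure on its left hand side is positive, it has a strong consequence. Note that the stabiliser of $v$ need not be reductive.

\begin{prop*}
There is a vector $v_1\in E$ such that the compact orbit $Y=G_uv_1\subset E_\C$ has the following properties.

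(i) Every $F\in I$ is real on $Y$, and every smooth $L_u$--invariant function on $Y$ has the form $\Phi\circ\pi$ with $\Phi\in C^\infty(\R^N)$.

(ii) $\pi(O)=\pi(Y)$.
\end{prop*}
\begin{proof}
Choose a scalar product on $E$ for which $\fk$ acts by skew and $\fp$ by symmetric maps. Its Hermitian extension is $G_u$--invariant. Let $v_1$ be a vector of minimal norm in the closure of $Gv$. Then $\langle\eta v_1,v_1\rangle=0$ for $\eta\in\fp$ by minimality, and for $\eta\in\fk$ by skewness. By the theorem of Kempf and Ness \cite{KN}, this implies that $G_\C v_1$ is closed and that the stabiliser $S\subset G_\C$ of $v_1$ is the complexification of $S\cap G_u$. As $S$ is also defined over $\R$, it is $\theta$--stable. Since $F^\natural(v)=F^\natural(v_1)$, Lemma \ref{tractors} gives
\begin{equation}\label{moments}
\frac1{\vol(M)}\int_MF_M=\int_{G_u}F(gv_1)\,dg,\qquad F\in I.
\end{equation}

Let $\mathcal B$ be the algebra of real regular functions on $G_\C$ which are left invariant under $L_\C$ and right invariant under $S$. It is $\theta$--stable. As $G_\C v_1$ is closed and $L_\C$ is reductive, $\mathcal B$ consists exactly of the functions $f(g)=F(gv_1)$ with $F\in I$. If such a function satisfies $f\circ\theta=-f$, then $f^2\le0$ on $G_u$. But \eqref{moments} for $F^2$ gives $\int_{G_u}f^2\ge0$, so $f=0$. Thus $\theta$ acts trivially on $\mathcal B$, and all elements of $I$ are real on $Y$.

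Next, let $q$ be an $L_u$--invariant real polynomial on the real vector space $E_\C$. Then $g\mapsto q(gv_1)$ is a representative function on $G_u$, so it extends to a regular function on $G_\C$. The extension lies in $\mathcal B\otimes\C$ by Zariski density of the compact forms. It is real on $G_u$, so it lies in $\mathcal B$. Hence $q|_Y$ is a polynomial in $\pi$. By a theorem of Schwarz \cite{Schwarz}, a smooth invariant function on a representation of a compact group is a smooth function of generators of the invariant polynomials. Since invariant functions on $Y$ extend invariantly to $E_\C$, this proves (i).

Finally, push the normalised volume of $M$ and the Haar measure forward to $\R^N$ by $\pi$. The two measures have supports $\pi(O)$ and $\pi(Y)$, which are compact, and by \eqref{moments} they have the same moments. So they are equal, which proves (ii).
\end{proof}

In particular, $\pi$ induces a homeomorphism from $Y/L_u$ onto $\pi(O)$.

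\subsection{Comparison along normal geodesics}\label{comparison}
For $y\in Y$ let $\g_{u,y}\subset\g_u$ be the isotropy algebra. We give $Y$ the Riemannian metric for which $\eta\mapsto\eta y$ is an isometry $\g_{u,y}^\perp\to T_yY$. The normal space of the orbit $L_uy$ is then identified with
$$
\nu(y)=\fl_u^\perp\cap\g_{u,y}^\perp\subset\g_u .
$$
For $\eta\in\nu(y)$, the curve $\exp(t\eta)y$ is a geodesic, and $\eta\in\nu(\exp(t\eta)y)$ for all $t$.

Consider a function $\psi=\Phi\circ\pi$ with $\Phi\in C^\infty(\R^N)$. It is defined both on $E$ and on $Y$. For $w\in E$ define $\nabla\psi(w)\in\g$ and $\nabla^2\psi(w)\in S^2\g$ by
$$
B(\nabla\psi(w),\eta)=\tfrac{d}{dt}\big|_0\psi(e^{t\eta}w),\qquad
(B\otimes B)(\nabla^2\psi(w),\eta\otimes\eta)=\tfrac{d^2}{dt^2}\big|_0\psi(e^{t\eta}w)
$$
for $\eta\in\g$. Note that $\nabla\psi(w)\in\fm$. The same formulae with $\eta\in\g_u$ define $\nabla\psi(y)\in\nu(y)$ and $\nabla^2\psi(y)\in S^2\g_u$ for $y\in Y$. If $\Phi$ is a polynomial, both versions are restrictions of the same $L_\C$--equivariant polynomial maps on $E_\C$.

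\begin{lemma*}[Comparison]
Suppose that $L_u$ is not transitive on $Y$. Then there are $y\in Y$, a unit vector $\xi'\in\nu(y)$, a point $w\in O$ and $\xi\in\fm$ such that $y_t=\exp(t\xi')y$ and $w_t=\exp(t\xi)w$ have the following properties.

(i) $\pi(w_t)=\pi(y_t)$ for all $t$. Moreover, for finitely many functions $\psi_j=\Phi_j\circ\pi$ and times $t_j$, any $G_\C$--invariant polynomial has the same value on
$$
\big(\xi,\nabla\psi_j(w_{t_j}),\nabla^2\psi_j(w_{t_j})\big)_j
\quad\text{and on}\quad
\big(\xi',\nabla\psi_j(y_{t_j}),\nabla^2\psi_j(y_{t_j})\big)_j .
$$

(ii) $w_t\in O$ for all $t\in\R$.
\end{lemma*}
\begin{proof}
Let $y$ lie on a principal $L_u$--orbit, of codimension $r>0$. Near this orbit $Y/L_u$ is a Riemannian manifold. Taking the signed distance from a hypersurface in it, we find an invariant function $\psi=\Phi\circ\pi$ on $Y$ with $|\nabla\psi|=1$ near $L_uy$. By Proposition \ref{compact} there is $w\in O$ with $\pi(w)=\pi(y)$. Put $\xi'=\nabla\psi(y)$ and $\xi=\nabla\psi(w)$.

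(i) By the chain rule, $\xi=\nabla h(w)$ and $\xi'=\nabla h(y)$ for one and the same linear combination $h$ of the $F_i$. For $z\in E_\C$, the expression $F_i(\exp(t\nabla h(z))z)$ is an everywhere convergent power series in $t$. Its coefficients are $L_\C$--invariant polynomials in $z$, so they agree at $w$ and $y$. This gives $\pi(w_t)=\pi(y_t)$. The same argument proves the second claim if the $\Phi_j$ are polynomials. In general, replace $\Phi_j$ by its Taylor polynomial of order two at $\pi(y_{t_j})$.

(ii) Let $W_t\subset\fm$ be the span of the $\nabla F_i(w_t)$. We first show that
\begin{equation}\label{horizontal}
\xi\in W_t\ \text{ and }\ B|_{W_t}>0\quad\text{for all $t$ outside a discrete set.}
\end{equation}
Since $\pi(O)=\pi(Y)$ has dimension $r$, the map $\pi$ has rank at most $r$ on $O$. By analyticity the same holds on $Gv$, so $\dim W_t\le r$. By (i), the Gram matrix of the $\nabla F_i(w_t)$ equals that of the $\nabla F_i(y_t)$. It is therefore positive semidefinite. It has rank $r$ for $t=0$ by Proposition \ref{compact}(i), and hence for all $t$ outside a discrete set. For these $t$, the space $W_t$ is positive definite of dimension $r$.

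The function $B(\nabla\psi,\nabla\psi)$ is the same function of $\pi$ on $O$ as on $Y$, so it equals $1$ near $w$ in $O$. For $\eta\in\g$, write $\partial_\eta$ for the derivative along the vector field $z\mapsto\eta z$. At a point of $O$ near $w$, put $\zeta=\nabla\psi$. At that point
$$
\partial_\zeta B(\nabla\psi,\eta)=\partial_\zeta\partial_\eta\psi
=\partial_\eta\partial_\zeta\psi-\partial_{[\zeta,\eta]}\psi
=\tfrac12\partial_\eta B(\nabla\psi,\nabla\psi)-B(\zeta,[\zeta,\eta])=0 .
$$
So $\nabla\psi$ is constant along the solution of $\dot z=\nabla\psi(z)z$ through $w$. This solution is thus $w_t$, and $\xi=\nabla\psi(w_t)\in W_t$ for small $t$. By analyticity $\dim(W_t+\R\xi)\le r$ for all $t$, and \eqref{horizontal} follows.

For $\tau\in\R$ choose a smooth $L_u$--invariant function $d_\tau\ge0$ on $Y$ which, near the orbit $L_uy_\tau$, is half the squared distance from that orbit. Write it as a smooth function of $\pi$. Then $d_\tau\geq0$ on $O$ by Proposition \ref{compact}(ii). For $t$ near $\tau$ we have $d_\tau(y_t)=\frac12(t-\tau)^2$ and $\nabla d_\tau(y_t)=(t-\tau)\xi'$. By (i), the vector $\nabla d_\tau(w_t)-(t-\tau)\xi$ is null for $B$. By \eqref{horizontal} and continuity it is zero. Hence, for $t$ near $\tau$,
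\begin{equation}\label{radial}
d_\tau(w_t)=\tfrac12(t-\tau)^2,\qquad \nabla d_\tau(w_t)=(t-\tau)\xi .
\end{equation}

Now take $u\in\G$ with $s(u)=w$, and let $u_t$ be the maximal flow line of $\omega^{-1}(-\xi)$ through $u$. By \eqref{flow}, $s(u_t)=w_t$, so it suffices to show that $u_t$ exists for all $t$. Suppose that $\tau$ is a finite end of its interval of definition. Let $c$ be the projection of $u_t$ to $M$ and put $f=(d_\tau)_M$. By \eqref{radial},
$$
f(c(t))=\tfrac12(t-\tau)^2,\qquad \grad f(c(t))=(t-\tau)\,c'(t).
$$
Fix an auxiliary Riemannian norm on $TM$. A smooth non-negative function on a closed manifold satisfies $\|\grad f\|\le \mathrm{const}\cdot\sqrt f$, by Taylor's formula. So $c'(t)$ stays in a compact subset of $TM$ as $t\to\tau$. Thus the $D$--geodesic $c$ extends beyond $\tau$, and so does its horizontal lift $u_t$. This is a contradiction.
\end{proof}

\subsection{A Liouville theorem}\label{liouville}
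We can now prove the result for curved geometries.

\begin{thm*}
Let $(\G\to M,\omega)$ be a unimodular Cartan geometry of type $(G,L)$ on a closed manifold, and let $s$ be a parallel section of a tractor bundle $\G\times_LE$. Then $F_M$ is constant for every $F\in\R[E]^L$. In particular, if $M$ is locally modelled on $X$, then every $\Gamma$--invariant element of $\R[X]$ is constant.
\end{thm*}

The proof needs the following fact about the compact model. Its proof is the Jacobi field argument of Wilking \cite{Wilking}, written in the Lie algebra; compare also \cite{SS}.

\begin{lemma*}
Let $y\in Y$, $\xi'\in\nu(y)$ and $y_t=\exp(t\xi')y$. Let $\fs\subset\g_u$ be the subalgebra generated by all $\nu(y_t)$, $t\in\R$. Then $\fs$ contains each simple ideal of $\g_u$ in which $\xi'$ has a non-zero component.
\end{lemma*}
\begin{proof}[Proof of Lemma \ref{liouville}]
Put $\delta=\ad(\xi')$. It is skew, and it preserves $\fs$ since $\xi'\in\fs$. Consider the equation $J''=\frac14\delta^2J$ for curves in $\g_u$. Let $\Lambda$ be the span of the solutions
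\begin{equation}\label{jacobi}
e^{-t\delta/2}a+e^{t\delta/2}b,\qquad a\in\fl_u,\ b\in\g_{u,y},
\end{equation}
and of the solutions with $J(0)=0$ and $J'(0)\in\nu(y)$. The Wronskian $B(J_1',J_2)-B(J_1,J_2')$ is independent of $t$. It vanishes on $\Lambda$, because $\xi'$ is orthogonal to the subalgebras $\fl_u$ and $\g_{u,y}$. Also $\dim\Lambda\ge\dim\g_u$, so $\Lambda$ is Lagrangian.

Let $\mathcal J(t):\Lambda\to\g_u$ be evaluation at $t$, and put
$$
N_\tau=\{J'(\tau):J\in\Lambda,\ J(\tau)=0\}.
$$
Since $\Lambda$ is Lagrangian, the image of $\mathcal J(\tau)$ is $N_\tau^\perp$. It follows that $\mathcal J(t)$ is invertible for $t\ne\tau$ near $\tau$, with $\mathcal J(t)^{-1}=O(|t-\tau|^{-1})$. Orthogonality of $N_\tau$ to the values of \eqref{jacobi} means that $e^{\tau\delta/2}N_\tau\subset\nu(y_\tau)$. Hence $N_\tau\subset\fs$.

Let $z\in\fs^\perp$ be a unit vector. Then $z$ lies in the image of $\mathcal J(\tau)$ for every $\tau$, so $\mathcal J(t)^{-1}z$ is locally bounded. The operator $\mathcal S=\mathcal J'\mathcal J^{-1}$ is symmetric and satisfies $\mathcal S'=-\mathcal S^2+\frac14\delta^2$. The meromorphic function $\varphi=B(\mathcal Sz,z)$ is locally bounded, hence analytic on $\R$, and
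$$
\varphi'=-|\mathcal Sz|^2-\tfrac14|\delta z|^2\le-\varphi^2-\tfrac14|\delta z|^2 .
$$
If $\delta z\neq 0$, this inequality has no solution on all of $\R$. So $\xi'$ commutes with $\fs^\perp$.

The subalgebra $\mathfrak n$ generated by $\fs^\perp$ is normalised by $\fs$ and by $\fs^\perp$, so it is an ideal. It commutes with $\xi'$. A simple ideal in which $\xi'$ has a non-zero component is therefore not contained in $\mathfrak n$. Hence it is orthogonal to $\mathfrak n$, and so lies in $\fs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Suppose that some $F_M$ is not constant. Then $\pi(Y)=\pi(O)$ is not a point, so Lemma \ref{comparison} applies. With the functions $d_t$ from its proof, put
$$
P_t=\nabla^2d_t(w_t)\in S^2\g,\qquad P_t'=\nabla^2d_t(y_t)\in S^2\g_u .
$$
Call a symmetric tensor over $\g$ or $\g_u$ \emph{positive} if it has the form $\sum a_i\otimes a_i$, and call the span of the $a_i$ its \emph{support}. The tensor $P'_t$ is positive with support $\nu(y_t)$. The function $d_t$ is non-negative on the open set $O\subset Gv$ and vanishes at $w_t$, which lies in $O$ by Lemma \ref{comparison}(ii). So $P_t$ is positive as well.

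Define a $G_\C$--equivariant bilinear product on $S^2\g_\C$ by
$$
(a\otimes a)*(b\otimes b)=[a,b]\otimes[a,b].
$$
A product of positive tensors is positive, and its support is spanned by the brackets of the two supports. Hence some finite sum $T'$ of iterated products of the $P'_t$ has support $\fs$. Let $T\in S^2\g$ be the same expression in the $P_t$. It is positive.

Choose a simple ideal $\g_1\subset\g$ such that $\xi'$ has a non-zero component in $\mathfrak u_1=(\g_1)_\C\cap\g_u$. We claim that $\mathfrak u_1\subset\fs$. If $(\g_1)_\C$ is simple, this is Lemma \ref{liouville}. Otherwise $(\g_1)_\C$ is the sum of two conjugate simple ideals. The $B$--squares of the components of $\xi$ in these ideals are complex conjugate. By Lemma \ref{comparison}(i) they equal the squared lengths of the components of $\xi'$. So both of the latter are non-zero, and Lemma \ref{liouville} again proves the claim.

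Project $T$ to $S^2\g_1$ and $T'$ to $S^2\mathfrak u_1$, and use $B$ to view the results as endomorphisms $T_1$ and $T_1'$. By the claim, all eigenvalues of $T'_1$ are positive. By Lemma \ref{comparison}(i), $T_1$ has the same characteristic polynomial. The form $B(T_1\,\cdot,\cdot)$ on $\g_1$ is positive semidefinite and $T_1$ is invertible, so this form is positive definite. As $T_1$ is self-adjoint for it, $T_1$ has an orthogonal eigenbasis. This basis is also $B$--orthogonal, and $B(e,e)=\lambda^{-1}B(T_1e,e)>0$ for an eigenvector $e$ with eigenvalue $\lambda$. Thus $\g_1$ is compact, contrary to our standing assumption.

For the last statement, let $f\in\R[X]$ be $\Gamma$--invariant. The $G$--translates of $f$ span a finite dimensional representation $E$, and $s(x,g)=g^{-1}\cdot f$ is a parallel section. If $F$ is evaluation at the base point of $X$, then $F_M=f\circ\dev$. So $f$ is constant on an open set, and hence constant.
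\end{proof}

\begin{remark*}
If $M$ is flat and complete, the last statement is elementary: $f$ is then bounded on $X$, and so constant along unipotent one-parameter subgroups. For torsion-free geometries modelled on a pseudo-sphere, and $E$ the space of quadratic forms, the theorem is due to Matveev and Mounoud \cite{MM}.
\end{remark*}

\subsection{The volume of equivariant maps}\label{volume}
From now on $M$ is closed and locally modelled on $X$. Let $\Omega$ be the invariant volume form of $X$, and orient $M$ by $\dev^*\Omega$. If a smooth map $\sigma:\tilde M\to X$ is equivariant for some homomorphism $\pi_1(M)\to G$, then $\sigma^*\Omega$ descends to $M$, and we put $V(\sigma)=\int_M\sigma^*\Omega$. By Stokes' theorem this is unchanged under homotopies that are equivariant for a fixed homomorphism.

We use $V$ to remove the unipotent radical and the split centre from the holonomy. Reduction to a Levi factor is also the device of Goldman and Hirsch \cite{GH}. For the volume as an invariant of the holonomy see \cite{Tholozan-volume}.

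Let $Q\subset G_\C$ be a connected algebraic subgroup defined over $\R$, with unipotent radical $U$ and a Levi decomposition $Q=R\ltimes U$ over $\R$. We need two standard facts. By Mostow \cite{Mostow}, $R$ becomes $\theta$--stable after conjugation by an element of $G$. By Borel--Tits \cite{BoT}, $Q$ lies in a real parabolic subgroup whose unipotent radical contains $U$. Since $R$ lies in a Levi factor of this parabolic, there is a real cocharacter $\lambda$ of $G_\C$ which centralises $R$ and satisfies $\lambda(t)u\lambda(t)^{-1}\to1$ as $t\to0$ for all $u\in U$.

If $R$ is $\theta$--stable, the identity component of its real points is a direct product $R'\times A$. Here $A=\exp\mathfrak a$ with $\mathfrak a$ the intersection of the centre of $\mathfrak r$ with $\fp$, and $R'$ is connected and $\theta$--stable with compact centre.

\begin{prop*}
Suppose that a finite index subgroup of $\Gamma$ lies in $Q=R\ltimes U$, with $R$ stable under $\theta$. Then every $R'$--invariant $f\in\R[X]$ satisfies $f\circ\theta=f$.
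\end{prop*}
\begin{proof}
Passing to a finite cover, assume that $\Gamma\subset(R'\times A)\ltimes U(\R)$. Let $\rho_0$ and $\rho'$ be the projections of $\rho$ to $R'\times A$ and to $R'$. We first construct a $\rho'$--equivariant map $\sigma$ with $V(\sigma)=\vol(M)$.

Since $U(\R)$ is contractible, there is a smooth map $u:\tilde M\to U(\R)$ with $u(\gamma x)=\rho(\gamma)u(x)\rho_0(\gamma)^{-1}$. Then $\sigma_0=u^{-1}\dev$ is $\rho_0$--equivariant. For $t>0$ the maps $u\lambda(t)^{-1}\sigma_0$ are $\rho$--equivariant, and for $t=1$ we get $\dev$. Hence
$$
V\big(\lambda(t)u\lambda(t)^{-1}\sigma_0\big)=V\big(u\lambda(t)^{-1}\sigma_0\big)=\vol(M).
$$
As $t\to0$, the maps on the left converge to $\sigma_0$, with all derivatives and locally uniformly. So $V(\sigma_0)=\vol(M)$.

To remove $A$, view elements of $\g$ as vector fields on $X$. They preserve $\Omega$, so $\iota_{[Z_1,Z_2]}\Omega=\pm d\iota_{Z_1}\iota_{Z_2}\Omega$. The bracket $\Lambda^2\g\to\g$ has an equivariant right inverse. Thus $\iota_Z\Omega=d\beta_Z$, where $\beta_Z$ depends equivariantly on $Z\in\g$. In particular, $\beta_Z$ is invariant under $R'\times A$ for $Z\in\mathfrak a$. Now let $\sigma_1$ be equivariant for a homomorphism $\rho_1$ to $R'\times A$. Let $\alpha:\pi_1(M)\to\R$ be a homomorphism, and choose $z:\tilde M\to\R$ with $z(\gamma x)=z(x)+\alpha(\gamma)$. Then $\exp(zZ)\sigma_1$ is equivariant for $\rho_1\exp(\alpha Z)$, and it pulls $\Omega$ back to
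$$
\sigma_1^*\Omega+dz\wedge d\sigma_1^*\beta_Z .
$$
The second term is exact on $M$, so $V$ does not change. Starting from $\sigma_0$ and applying this for each $Z$ in a basis of $\mathfrak a$, we obtain $\sigma$.

Let $h\in\R[X]$ be $R'$--invariant. As in Lemma \ref{tractors}, $h-\int_{G_u}h=\Delta h'$ for an $R'$--invariant $h'\in\R[X]$. Since $(\Delta h')\Omega=d\iota_{\grad h'}\Omega$, we get
$$
\int_M\sigma^*(h\Omega)=\vol(M)\int_{G_u}h\,dg .
$$
Put $\varphi=f-f\circ\theta$. It is $R'$--invariant, and $\varphi=i\varphi_1$ on $G_u$ with $\varphi_1$ real. Applying the last formula to the powers of $\varphi$ and summing gives
$$
\int_M\cos(t\,\varphi\circ\sigma)\,\sigma^*\Omega=\vol(M)\int_{G_u}\cosh(t\varphi_1)\,dg .
$$
The left hand side is bounded for $t\in\R$. Hence $\varphi_1=0$, and so $\varphi=0$.
\end{proof}

We also need a result of Benoist and Labourie \cite{BL}, whose short proof in our setting we include.

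\begin{lemma*}
If a closed manifold is locally modelled on $G/L$, then every continuous homomorphism $\chi:L\to\R$ is trivial.
\end{lemma*}
\begin{proof}
Suppose that $\chi\neq 0$. Extend its derivative by zero on $\fm$ to a left invariant one-form on $G$. The differential of this form descends to a closed invariant two-form $c$ on $X$. Since $\g=[\g,\g]$, the class of $c$ in $H^2(\g,\fl)$ is non-zero. The algebra $H^*(\g,\fl)$ satisfies Poincar\'e duality, because its complexification is $H^*(G_u/L_u;\C)$. So $\Omega=c\wedge\eta+d\beta$ for invariant forms $\eta$ and $\beta$ with $\eta$ closed. On $M$, the form $c$ is the curvature of a principal $\R$--bundle and hence exact. This gives $\vol(M)=0$, which is absurd.
\end{proof}

\subsection{The density theorem}\label{density}
Let $H_\C$ be the identity component of the Zariski closure of $\Gamma$ in $G_\C$, and let $H$ be the identity component of its real points. A \emph{hypersurface} is a non-empty Zariski closed subset of pure codimension one.

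\begin{thm*}
Let $X=G/L$ be of reductive type, with $G$ semisimple without compact factors, and let $M$ be a closed manifold locally modelled on $X$. Then:

(i) No hypersurface in $X_\C$ is invariant under $H_\C$.

(ii) Every $\Gamma$--invariant rational function on $X_\C$ is constant, and $H_\C$ has an open orbit in $X_\C$ whose complement has codimension at least two. Likewise $H$ has a single open orbit in $X$, with complement of codimension at least two.

(iii) If $H_\C$ is reductive, then it is transitive on $X_\C$, and $G=HL$.
\end{thm*}
\begin{proof}
(i) Suppose that there is an invariant hypersurface. The Picard group of $G_\C$ is finite and its invertible regular functions are constant \cite{KKLV}. So the preimage of the hypersurface in $G_\C$ is the zero set of a regular function which is an eigenvector for $H_\C\times L_\C$. Multiplying this function by its conjugate, we get a non-constant real regular function $p$ with
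$$
p(hgl)=\chi(h)\chi'(l)p(g),\qquad h\in H,\ l\in L,
$$
for characters $\chi$ and $\chi'$ with values in $\R_+$. By Lemma \ref{volume}, $\chi'$ is trivial, so $p\in\R[X]$.

If $\chi$ is trivial, this contradicts Theorem \ref{liouville} for the finite cover of $M$ with holonomy $\Gamma\cap H$. Otherwise write $H_\C=R\ltimes U$, and conjugate so that $R$ is $\theta$--stable. The character $\chi$ is algebraic and positive, so it is trivial on $U(\R)$ and on $R'$. Hence it is non-trivial on $A$. Now $p$ is $R'$--invariant, and $p$ and $p\circ\theta$ transform under $A$ by the distinct characters $\chi$ and $\chi^{-1}$. This contradicts Proposition \ref{volume}.

(ii) The closure of a generic level set of a non-constant $H_\C$--invariant rational function would be an invariant hypersurface. So there is no such function. By Rosenlicht's theorem \cite{Rosenlicht}, invariant rational functions separate generic orbits, and hence there is an open orbit. Its complement has codimension at least two by (i). The points of $X$ which map to the open orbit thus form a connected open set with complement of codimension at least two. All $H$--orbits in this set are open, so there is only one.

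(iii) Conjugate so that $H_\C$ is $\theta$--stable. Then $H_u=H_\C\cap G_u$ is a compact form of it. The $H_u$--orbits in $G_u/L_u$ are separated by invariant representative functions. These extend to $H_\C$--invariant regular functions on $X_\C$, which are constant. So $H_u$ is transitive on $G_u/L_u$, whence $\g_\C=\fh_\C+\fl_\C$ and the base point lies in the open orbit. Its stabiliser $H_\C\cap L_\C$ is $\theta$--stable and defined over $\R$, hence reductive. So the open orbit is affine, and its complement is empty or a hypersurface. By (i) it is empty. All $H$--orbits in $X$ are therefore open, and $G=HL$.
\end{proof}

\begin{remark*}
(1) In the language of \cite{CGH}, part (ii) says that the reduction of $M$ to the Zariski closure of its holonomy has exactly one open curved orbit. This orbit is connected, and there is no curved orbit of codimension one.

(2) Compact factors have to be excluded, as the round sphere shows. The group $H$ need not be reductive. Goldman's closed anti-de Sitter three-manifolds \cite{Goldman} include examples in which $H$ is the product of one factor of $SL(2,\R)\times SL(2,\R)$ with a unipotent subgroup of the other.
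\end{remark*}

\section{Examples and applications}\label{sec-appl}

Throughout this section $L\ne G$, and $M$ is a closed manifold locally modelled on $X=G/L$. We repeatedly use that a non-constant regular function on $X_\C$ has zeros. So by Theorem \ref{density}, it cannot be an eigenvector of $H_\C$.

\subsection{Solvable and reductive holonomy}\label{solvable}
The first part of the following result extends the theorems of \cite{Benoist} and \cite{BT-solvable} to all models considered here and to incomplete manifolds.

\begin{cor*}
(1) The holonomy group $\Gamma$ contains a non-abelian free group.

(2) Suppose that $\g_\C$ is simple and not of type $A_{2m-1}$ with $m\ge2$, $B_3$ or $D_m$. If the Zariski closure of $\Gamma$ is reductive, then $\Gamma$ is Zariski dense.
\end{cor*}
\begin{proof}
(1) Otherwise $H_\C$ is solvable by the Tits alternative \cite{Tits}. By the Lie--Kolchin theorem it then has an eigenvector in any non-trivial irreducible submodule of $\C[X_\C]$, which is impossible.

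(2) By the proof of Theorem \ref{density}(iii), $\g_u=\fh_u+\fl_u$. By Onishchik's classification \cite{Onishchik}, a compact simple Lie algebra is the sum of two proper subalgebras only if it has one of the listed types.
\end{proof}

\subsection{Symmetric spaces of maximal rank}\label{maximal}
A symmetric space $G/L$ has \emph{maximal rank} if $\fm_\C$ contains a Cartan subalgebra of $\g_\C$. Examples are $SL(p+q,\R)/SO_0(p,q)$, $SU(p,q)/SO_0(p,q)$, $Sp(2p+2q,\R)/U(p,q)$ and $SL(n,\C)/SO(n,\C)$.

\begin{thm*}
The holonomy group of a closed manifold locally modelled on a symmetric space of maximal rank is Zariski dense in $G_\C$.
\end{thm*}
\begin{proof}
Suppose that $H_\C\ne G_\C$. By Chevalley's theorem, $H_\C$ is the stabiliser of a line in some representation. Projecting to a summand, we find an eigenvector $v$ of $H_\C$ in an irreducible representation $E_\mu$ with highest weight $\mu\ne0$. Realise $E_\mu$ as the space of sections of a line bundle on the flag variety. Then $v^2$ is a non-zero eigenvector in $E_{2\mu}$.

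The pair $(\g_\C,\fl_\C)$ is the complexification of the Riemannian symmetric pair of the split real form. So by the Cartan--Helgason theorem \cite[V.4.1]{Helgason}, there is a non-zero $L_\C$--invariant linear form $\ell$ on $E_{2\mu}$. The function $gL_\C\mapsto\ell(g^{-1}v^2)$ is a non-constant eigenvector of $H_\C$, a contradiction.
\end{proof}

For $G$ split and $L$ maximal compact, this is Borel's theorem for uniform lattices.

\subsection{Elliptic orbits}\label{elliptic}
Finally we consider the adjoint orbit $X$ of a non-zero element $J\in\fk$. These orbits are the flag domains. They carry invariant pseudo-K\"ahler metrics, and the compact dual $G_u/L_u$ is a complex flag manifold. Here Proposition \ref{volume} rules out non-reductive holonomy, so that we obtain the full analogue of the Goldman--Hirsch theorem.

\begin{thm*}
(1) Suppose that $\g$ is simple and that $\Ad(L)$ fixes a non-zero element $J\in\fk$. Then $H$ is reductive and acts transitively on $X$.

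(2) Suppose that $\g_\C$ is simple and that $X$ is the adjoint orbit of $J$. Then $\Gamma$ is Zariski dense, unless the compact dual of $X$ is $\C P^{2m-1}$ or $SO(2m+2)/U(m+1)$ with $m\ge2$, or the complex quadric of dimension five.
\end{thm*}
\begin{proof}
(1) If $H_\C$ is not reductive, then it lies in a proper real parabolic subgroup $Q$ by \cite{BoT}. After conjugation, $Q$ has a Levi factor $R$ which is the centraliser of a non-zero element $Z\in\fp$. The function
$$
f(gL)=B(\Ad(g)J,Z)
$$
is $R$--invariant. It is non-zero, since $\Ad(G)J$ spans $\g$. As $\theta J=J$ and $\theta Z=-Z$, we have $f\circ\theta=-f$. This contradicts Proposition \ref{volume}. So $H_\C$ is reductive, and Theorem \ref{density}(iii) applies.

(2) By (1) and the proof of Theorem \ref{density}(iii), $H_u$ is transitive on the flag manifold $G_u/L_u$. By \cite{Onishchik}, a proper closed connected subgroup of a compact simple group is transitive on one of its flag manifolds only in the listed cases.
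\end{proof}

\begin{remark*}
Each of the three families of exceptions occurs. Torsion-free uniform lattices in $Sp(1,n)$, $SO_0(1,2n)$ and split $G_2$ act freely, properly and cocompactly on
$$
SU(2,2n)/U(1,2n),\quad SO_0(2,2n)/U(1,n),\quad SO_0(4,3)/(SO_0(4,1)\times SO(2)),
$$
respectively, see \cite{KY}. The resulting closed manifolds have holonomy which is not Zariski dense.
\end{remark*}

\end{document}
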